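\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\GG}{\mathbb G}
\newcommand{\nn}{\mathfrak n}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[A local limit theorem for Leibenson's equation]{A local limit theorem for Leibenson's equation on graphs of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

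\begin{abstract}
We determine the large-time behavior of the Leibenson equation
$$\partial_tu=\Delta_pu^q$$
on Cayley graphs, and more general periodic graphs, of polynomial growth of order $N$. For all $p>1$ and $q>0$ with $q(p-1)>1-p/N$ and all summable initial data, the rescaled solution converges in every $\ell^r$, $1\le r<\infty$, to a profile that depends on the data only through their mass. This profile is the unique \textit{Barenblatt solution} of a homogenized equation on the asymptotic cone of the graph. We also obtain the exact asymptotics of the $\ell^\infty$-norm, and uniform convergence when $p\ge2$ or the group is virtually abelian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In $\mathbb R^n$, the large-time behavior of finite-mass solutions of
\begin{equation}\label{eq:L}
\partial_tu=\Delta_pu^q,\qquad p>1,\ q>0,
\end{equation}
is described by the explicit Barenblatt solutions; see \cite{FK,KV,DD,ABC}, and \cite{FVV} for an anisotropic equation. On graphs, the linear case $p=2$, $q=1$ has an equally precise theory. The local limit theorem of Alexopoulos \cite{Al} says that, on a group of polynomial growth, a symmetric random walk is asymptotically governed by the heat kernel of a sub-Laplacian on a nilpotent Lie group. For periodic graphs see \cite{KS,Is}, and for integrable data on the lattice see \cite{CL}.

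In the nonlinear case the known results on graphs mainly concern orders of magnitude. Hua and Mugnolo \cite{HM} studied extinction and conservation of mass for $q=1$, and the case $p=2$ is treated in \cite{BHSW}. Andreucci and Tedeev \cite{AT} found the decay rate for $q=1$. S\"urig and Zhao \cite{SZ} extended these results to \eqref{eq:L}. On Cayley graphs of polynomial growth they proved that $\|u(t)\|_{\ell^\infty}\asymp t^{-\alpha}$ for nonnegative solutions when $q(p-1)>1$, and that $q(p-1)=1-p/N$ separates extinction from conservation of mass. Convergence to a Barenblatt profile was obtained in \cite{ABCL} for a difference scheme for the porous medium equation on $\mathbb Z^n$, where the profile and its uniqueness come from the Euclidean theory.

The aim of this paper is to find the limit of $t^\alpha u(\cdot,t)$, for every group of polynomial growth and all exponents above the critical one.

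Let $G=(V,E,\omega)$ be an infinite, connected, locally finite weighted graph with graph distance $d$ and balls $B_R(x)$. We fix $o\in V$ and put $B_R=B_R(o)$. As in \cite{SZ}, we write $\mu(x)=\sum_y\omega_{xy}$, $\nabla_{xy}f=f(y)-f(x)$, $k^s=|k|^{s-1}k$, and
$$\Delta_pf(x)=\frac1{\mu(x)}\sum_{y}(\nabla_{xy}f)^{p-1}\omega_{xy}.$$
All $\ell^r$-norms refer to $\mu$. Given $u_0\in\ell^1(V)$, let $u_n$ solve \eqref{eq:L} in $B_n$ with initial value $u_0$ and with $u_n=0$ outside $B_n$. An \emph{exhaustion solution} is a pointwise limit of a subsequence of $(u_n)$; it exists by \cite[Theorem 1.3]{SZ}.

\begin{definition}
We call $G$ \emph{periodic of growth $N$} if $\mu(B_R)\asymp R^N$ for $R\geq1$ and some group $\Gamma$ acts freely on $G$ by weight-preserving automorphisms with finitely many orbits.
\end{definition}

Every Cayley graph of polynomial growth is of this kind. Throughout the paper $G$ is periodic of growth $N$, and
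\begin{equation}\label{eq:range}
\delta:=q(p-1)-1>-\frac pN,\qquad \beta:=\frac1{N\delta+p},\qquad\alpha:=N\beta .
\end{equation}

We next recall the asymptotic cone of $G$; see \cite{Pa,Br}. By Gromov's theorem \cite{Gr} we may pass to a subgroup of finite index and assume that $\Gamma$ is nilpotent and torsion-free. Then $\Gamma$ is a cocompact lattice in a simply connected nilpotent Lie group, which we identify with its Lie algebra $\nn$. Choose a splitting $\nn=\nn_1\oplus\dots\oplus\nn_k$ in which $\nn_i\oplus\dots\oplus\nn_k$ is the $i$-th term of the lower central series. Let $\pr$ be the projection onto $\nn_1$, and let $D_\lambda$ act on $\nn_i$ as multiplication by $\lambda^i$. Then $\det D_\lambda=\lambda^N$. The group laws
$$z\cdot_\eps z'=D_\eps\bigl(D_\eps^{-1}z\cdot D_\eps^{-1}z'\bigr)$$
are polynomial in $(z,z',\eps)$, and Lebesgue measure is a Haar measure for each of them. At $\eps=0$ we obtain a Carnot group $\GG$ with dilations $D_\lambda$. We denote its Carnot--Carath\'eodory balls by $K_r(z)$ and put $K_r=K_r(0)$. We write $\nabla f(z)\in\nn_1^*$ for the left-invariant horizontal gradient and $-\dv$ for its adjoint.

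Let $V_0$ be a set of representatives of the orbits, and put $\pi(\gamma a)=\gamma$ for $\gamma\in\Gamma$, $a\in V_0$. Take a bounded Borel set $\Pi$ with $\nn=\bigsqcup_\gamma\gamma\Pi$, normalize Lebesgue measure by $|\Pi|=\mu(V_0)$, and split $\Pi$ into sets $\Pi_a$ of measure $\mu(a)$. The cells $C_{\gamma a}=\gamma\Pi_a$ partition $\nn$, and $|C_x|=\mu(x)$.

For $\xi\in\nn_1^*$ put $\ell_\xi(x)=\xi\cdot\pr\pi(x)$ and
\begin{equation}\label{eq:W}
W(\xi)=\min_{\chi}\ \frac1{2p\,\mu(V_0)}\sum_{x\in V_0}\sum_{y\sim x}|\nabla_{xy}(\ell_\xi+\chi)|^p\omega_{xy},
\end{equation}
where $\chi$ runs over the $\Gamma$-invariant functions on $V$. With $A=W'$, the \emph{homogenized equation} is
\begin{equation}\label{eq:H}
\partial_tu=\dv A(\nabla u^q)\qquad\text{in }\GG\times(0,\infty).
\end{equation}
Its solutions are understood as in Definition \ref{def:sol}. Our main results are as follows.

\begin{theorem}\label{thm:B}
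Assume \eqref{eq:range}. There is exactly one nonnegative $F\in L^1(\GG)$ with $\int F=1$ such that $t^{-\alpha}F(D_{t^{-\beta}}z)$ solves \eqref{eq:H}. The function $F$ is bounded. It is continuous if $p\ge2$ or if $\Gamma$ is abelian. In the latter case, with $W^*$ the Legendre transform of $W$ and $C_0$ determined by the mass,
\begin{equation}\label{eq:explicit}
F(z)=\begin{cases}\bigl(C_0-\frac{\delta}{1+\delta}\beta^{\frac1{p-1}}W^*(z)\bigr)_+^{\frac{p-1}\delta},&\delta\ne0,\\[4pt]
C_0\exp\bigl(-(p-1)\beta^{\frac1{p-1}}W^*(z)\bigr),&\delta=0.\end{cases}
\end{equation}
\end{theorem}

For $M>0$ we define the Barenblatt solution of mass $M$ by
\begin{equation}\label{eq:BM}
F_M(z)=M^{p\beta}F(D_{M^{-\delta\beta}}z),\qquad\BB_M(z,t)=t^{-\alpha}F_M(D_{t^{-\beta}}z).
\end{equation}
We put $\BB_0=0$ and $\BB_{-M}=-\BB_M$, and let $\overline\BB_M(x,t)$ be the mean of $\BB_M(\cdot,t)$ over $C_x$.

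\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. Let $u$ be the exhaustion solution with initial value $u_0\in\ell^1(V)$, of any sign, and let $M=\sum_xu_0(x)\mu(x)$. Then, as $t\to\infty$,
\begin{gather}
t^{\alpha(1-1/r)}\,\|u(t)-\overline\BB_M(t)\|_{\ell^r(V)}\to0\qquad\text{for all }1\le r<\infty,\label{eq:lr}\\
t^\alpha\|u(t)\|_{\ell^\infty(V)}\to|M|^{p\beta}\|F\|_{L^\infty(\GG)}.\label{eq:sup}
\end{gather}
If $F$ is continuous, in particular if $p\ge2$ or the group is virtually abelian, then also
\begin{equation}\label{eq:llt}
\sup_{x\in V}\ t^\alpha\,|u(x,t)-\BB_M(\pi(x),t)|\to0 .
\end{equation}
\end{theorem}

The range \eqref{eq:range} cannot be enlarged. For $\delta<-p/N$ solutions vanish in finite time \cite[Theorem 1.9]{SZ}, and for $\delta=-p/N$ the exponents $\alpha,\beta$ are infinite. For $\delta\ge0$, every solution that is bounded in $\ell^1(V)$ is the exhaustion solution \cite[Theorem 1.4]{SZ}.

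We do not know whether $F$ is continuous when $p<2$ and $\GG$ is not abelian. For $p<2$ and $\delta>0$, regularity is a delicate matter already in $\mathbb R^n$; see \cite{CHSSY,Crit}. The proofs of \eqref{eq:lr} and \eqref{eq:sup} do not use continuity.

\begin{example}
For $\mathbb Z^n$ with its standard generators, $W(\xi)=\frac1{2np}\sum_i|\xi_i|^p$. Hence $W^*(z)=\frac{(2n)^{1/(p-1)}}{p'}\sum_i|z_i|^{p'}$, where $p'=\frac p{p-1}$. The level sets of the limit profile are therefore $\ell^{p'}$-spheres, and for $n\geq2$ they are round only when $p=2$.

For the discrete Heisenberg group with its two standard generators, $N=4$ and \eqref{eq:H} reads
$$4\,\partial_tu=X\bigl((Xu^q)^{p-1}\bigr)+Y\bigl((Yu^q)^{p-1}\bigr),$$
where $X,Y$ are the horizontal vector fields. The theorems apply whenever $q(p-1)>1-p/4$.
\end{example}

We follow the rescaling method of \cite{FK,KV} and use the $L^1$-distance as a Lyapunov function, as in \cite{DS,OR}. The main difficulty is to identify the limit. On a nonabelian $\GG$ we have no formula for $F$, no reflection principle and no gradient regularity, so the usual strong comparison argument is unavailable. Instead we observe that the recurrent solutions generate a lattice, in which we find a self-similar solution as a quantile. We then show that every recurrent solution is a member of its scaling family. For $p\le2$ this comes from a dissipation estimate. For $p>2$ it comes from the fact that the set where two ordered solutions differ never shrinks.

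The paper is organized as follows. Section \ref{sec:graph} contains scale-invariant estimates on $G$. In Section \ref{sec:hom} we derive \eqref{eq:H} as the scaling limit of \eqref{eq:L}. In Section \ref{sec:unique} we classify the recurrent solutions and prove Theorem \ref{thm:B}. Theorem \ref{thm:main} is proved in Section \ref{sec:asym}.

\section{Estimates on the Graph}\label{sec:graph}

We always write $v=u^q$ and $\bar v=\bar u^q$. Constants depend on $G,p,q$, and on further quantities where indicated. A \emph{subsolution} is a function, $C^1$ in time, with $\partial_tu\le\Delta_pv$; supersolutions satisfy the opposite inequality. Since $G$ is roughly isometric to a Cayley graph of growth $N$, it satisfies the Faber--Krahn inequality \cite{CSC}, \cite[Proposition A.3]{SZ}: for finitely supported $f$,
\begin{equation}\label{eq:FK}
\sum_x|f(x)|^p\mu(x)\le C\mu(\operatorname{supp}f)^{p/N}\sum_{x,y}|\nabla_{xy}f|^p\omega_{xy}.
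\end{equation}

\subsection{Local estimates}
The next two lemmas are graph versions of estimates of De Giorgi and Moser; compare \cite{DiB,HS}. Let $Q_r=B_r(x_0)\times(t_0-r^p,t_0]$, and let $|\cdot|$ denote the measure $\mu\times dt$.

\begin{lemma}\label{lem:DG}
For $0<a<b$ and $L\ge0$ there is $\nu>0$ such that the following holds for all $r>0$ and all functions $u$ on $V\times[t_0-r^p,t_0]$.
\begin{enumerate}[(i)]
\item If $u\le L$ is a subsolution and $|Q_r\cap\{u>a\}|\le\nu r^{N+p}$, then $u\le b$ in $Q_{r/2}$.
\item If $u\ge-L$ is a supersolution and $|Q_r\cap\{u<b\}|\le\nu r^{N+p}$, then $u\ge a$ in $Q_{r/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) put $k_j=b^q-2^{-j}(b^q-a^q)$ and $f_j=(v-k_j)_+$. In case (ii) put $k_j=a^q+2^{-j}(b^q-a^q)$ and $f_j=(k_j-v)_+$. In both cases $f_j\le C$. Let $r_j=r(1+2^{-j})/2$ and $Y_j=r^{-N-p}|Q_{r_j}\cap\{f_j>0\}|$. Choose cutoff functions $\zeta_j$ equal to $1$ in $Q_{r_{j+1}}$ and to $0$ outside $Q_{r_j}$, with $|\nabla_{xy}\zeta_j|\le C2^j/r$ on edges and $|\partial_t\zeta_j|\le C2^j/r^p$.

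We test with $\pm f_j\zeta_j^p$, taking the upper sign in case (i). The primitive of $\pm f_j$ with respect to $u$ that vanishes on $\{f_j=0\}$ lies between $cf_j^2$ and $C\one_{\{f_j>0\}}$. On each edge, dropping the index $j$,
$$\pm(\nabla_{xy}v)^{p-1}\nabla_{xy}(f\zeta^p)\ge c|\nabla_{xy}(f\zeta)|^p-C|\nabla_{xy}\zeta|^p\bigl(\one_{\{f\zeta>0\}}(x)+\one_{\{f\zeta>0\}}(y)\bigr).$$
Indeed, if $f$ vanishes at an endpoint, the left side is at least $|\nabla_{xy}(f\zeta)|^p$. Otherwise $\pm\nabla_{xy}v=\nabla_{xy}f$, and Young's inequality applies. It follows that
$$\sup_t\sum_xf_j^2\zeta_j^p\mu+\int\sum_{x,y}|\nabla_{xy}(f_j\zeta_j)|^p\omega_{xy}\,dt\le C2^{jp}r^NY_j .$$
On the support of $f_{j+1}\zeta_{j+1}$ we have $f_j\zeta_j\ge c2^{-j}$. So this support has measure at most $C^{j+1}r^NY_j$ at each time. Applying \eqref{eq:FK} to $f_{j+1}\zeta_{j+1}$ and integrating in time, we get $Y_{j+2}\le C^{j+1}Y_j^{1+p/N}$. Hence $Y_j\to0$ if $Y_0$ is small, and the claim follows by continuity in $t$.
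\end{proof}

For $c>0$ put $\Lambda_c(L)=\int_0^L(s^q+c)^{1-p}ds$.

\begin{lemma}\label{lem:log}
If $0\le u\le L$ is a supersolution on $V\times[t_1,t_2]$ and $R\ge1$, then
$$\int_{t_1}^{t_2}\sum_{x,y\in B_R}|\nabla_{xy}\log(v+c)|^p\omega_{xy}\,dt\le CR^N\bigl(\Lambda_c(L)+(t_2-t_1)R^{-p}\bigr).$$
\end{lemma}

\begin{proof}
Test with $\zeta^p(v+c)^{1-p}$, where $\zeta=1$ in $B_R$, $\zeta=0$ outside $B_{2R}$ and $|\nabla_{xy}\zeta|\le1/R$. Consider an edge with $\tau=\frac{v(x)+c}{v(y)+c}<1$. By convexity,
$$\zeta(y)^p\le\tau^{\frac{1-p}2}\zeta(x)^p+(1-\sqrt\tau)^{1-p}|\nabla_{xy}\zeta|^p.$$
Therefore
\begin{align*}
-(\nabla_{xy}v)^{p-1}\nabla_{xy}\bigl(\zeta^p(v+c)^{1-p}\bigr)&=(1-\tau)^{p-1}\bigl(\tau^{1-p}\zeta(x)^p-\zeta(y)^p\bigr)\\
&\ge C^{-1}\zeta(x)^p|\log\tau|^p-2^{p-1}|\nabla_{xy}\zeta|^p.
\end{align*}
The time term is $\frac d{dt}\sum\zeta^p\Lambda_c(u)\mu$, and integration gives the result.
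\end{proof}

\subsection{Global estimates}
By \eqref{eq:range} we can fix $\vartheta\in(0,1)$ such that $m:=(1+\delta)(1-\vartheta)$ satisfies $1-p/N<m\le1$. Put
$$\kappa=1-\frac{N(1-m)}p>0,\qquad\EE_1(f)=\frac1{2p}\sum_{x,y}|\nabla_{xy}f|^p\omega_{xy}.$$

\begin{lemma}\label{lem:global}
Let $u$ be an exhaustion solution with $\|u_0\|_{\ell^1}\le M_0$. Then, for $t>0$ and $R\ge1$, with $C=C(M_0)$,
\begin{gather}
\|u(t)\|_{\ell^\infty}\le Ct^{-\alpha},\qquad\int_t^\infty\EE_1\bigl(v^{\frac{p+\vartheta-1}p}\bigr)\,ds\le Ct^{-\alpha q\vartheta},\label{eq:smooth}\\
\frac1R\int_0^t\sum_{x\in B_R}\sum_{y}|\nabla_{xy}v|^{p-1}\omega_{xy}\,ds\le C(t^\beta/R)^\kappa.\label{eq:flux}
\end{gather}
Exhaustion solutions are unique, form a semigroup, conserve mass and satisfy
\begin{equation}\label{eq:contr}
\|(u-\bar u)_+(t)\|_{\ell^1}\le\|(u_0-\bar u_0)_+\|_{\ell^1}.
\end{equation}
\end{lemma}

\begin{proof}
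For the finite problems, \eqref{eq:contr} follows by testing with $\one_{\{u_n>\bar u_n\}}$. We prove \eqref{eq:smooth} and \eqref{eq:flux} for $u_n$; they pass to $u$ by Fatou's lemma.

For the first bound we may assume $u_0\ge0$, by comparison. Then $u_n$ is a subsolution on all of $V$. Let $H$ be the maximum of $t^\alpha u_n(x,t)$ over $V\times[0,T]$, attained at $(x_0,t_0)$, and suppose $h:=u_n(x_0,t_0)>0$. The subsolution $h^{-1}u_n(x,h^{-\delta}t)$ equals $1$ at $(x_0,h^\delta t_0)$. Let $Q_r$ be the cylinder with this vertex and $r^p=h^\delta t_0/2$. During its time interval the subsolution is at most $2^\alpha$, and it exceeds $1/4$ on a set of measure at most
$$4M_0r^p/h=CM_0H^{-1/(p\beta)}r^{N+p}.$$
For large $H$ this contradicts Lemma \ref{lem:DG}(i) with $a=1/4$, $b=1/2$. Thus $H\le C$.

Let $v_n=u_n^q$. Testing with $v_n^\vartheta$ gives
$$\int_t^\infty\sum_{x,y}|\nabla_{xy}v_n|^p(|v_n(x)|+|v_n(y)|)^{\vartheta-1}\omega_{xy}\,ds\le C\sum_x|u_n(x,t)|^{1+q\vartheta}\mu(x)\le Ct^{-\alpha q\vartheta},$$
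which yields the second bound in \eqref{eq:smooth}. Moreover,
$$\sum_{B_{R+1}}|v_n|^{(1-\vartheta)(p-1)}\mu=\sum_{B_{R+1}}|u_n|^m\mu\le CR^{N(1-m)}.$$
By H\"older's inequality, the interval $(\tau,2\tau)$ contributes to the left side of \eqref{eq:flux} at most
$$CR^{-1}\tau^{-\alpha q\vartheta/p'}\bigl(\tau R^{N(1-m)}\bigr)^{1/p}=C(\tau^\beta/R)^\kappa.$$
Summing over $\tau=2^{-j}t$, $j\geq1$, proves \eqref{eq:flux}.

Finally, let $u,\bar u$ be any two solutions, bounded in $\ell^1$, for which the left side of \eqref{eq:flux} tends to zero as $R\to\infty$. Testing with $\zeta\one_{\{u>\bar u\}}$ and with $\zeta$, where $\zeta$ is the cutoff of Lemma \ref{lem:log}, gives \eqref{eq:contr} and conservation of mass. Uniqueness and the semigroup property follow.
\end{proof}

\begin{lemma}\label{lem:energy}
Let in addition $u_0\ge0$. Then, for $t>0$ and $R\geq1$,
\begin{gather}
\sum_{x\notin B_{2R}}u(x,t)\mu(x)\le\sum_{x\notin B_R}u_0(x)\mu(x)+C(t^\beta/R)^\kappa,\label{eq:tail}\\
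\EE_1(v(t))+\int_t^\infty\bigl\|\partial_su^{\frac{q+1}2}\bigr\|_{\ell^2}^2ds\le Ct^{-1-\alpha q},\label{eq:energy}\\
u+\delta t\,\partial_tu\ge0.\label{eq:BC}
\end{gather}
If $u_0$ has finite support, the left side of \eqref{eq:energy} is also at most $C\EE_1(u_0^q)$ for all $t\geq0$. For every finitely supported $g$ and $0<t_1<t_2$,
\begin{equation}\label{eq:EVI}
\int_{t_1}^{t_2}\EE_1(v)\,dt\le(t_2-t_1)\EE_1(g)+\Bigl[\sum_x\Bigl(ug-\frac{u^{q+1}}{q+1}\Bigr)\mu\Bigr]_{t_1}^{t_2}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:tail} follows from \eqref{eq:flux} and conservation of mass. For $t>0$ the function $u_n$ is positive in $B_n$ until it vanishes identically \cite[Remark 5.4]{SZ}. Up to that time,
$$\frac d{dt}\sum\frac{u_n^{q+1}}{q+1}\mu=-p\,\EE_1(v_n),\qquad\frac d{dt}\EE_1(v_n)=-\frac{4q}{(q+1)^2}\bigl\|\partial_tu_n^{\frac{q+1}2}\bigr\|^2_{\ell^2}.$$
Together with \eqref{eq:smooth} this gives both energy bounds. For large $n$, convexity gives $\EE_1(v_n)\le\EE_1(g)+\sum\partial_tu_n\,(g-v_n)\mu$. Integrating and letting $u_n\uparrow u$, we get \eqref{eq:EVI}. Inequality \eqref{eq:BC} is the estimate of B\'enilan and Crandall \cite{BC}: by comparison $\lambda u(x,\lambda^\delta t)\ge u(x,t)$ for $\lambda>1$, and we differentiate at $\lambda=1$.
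\end{proof}

\section{Homogenization}\label{sec:hom}

At scale $\eps\in(0,1]$ we identify a function $f$ on $V$ with the step function on $\GG$ that equals $f(x)$ on $D_\eps C_x$. If $u$ solves \eqref{eq:L}, then
\begin{equation}\label{eq:scale}
u^\eps(x,t)=\eps^{-N}u(x,\eps^{-1/\beta}t)\qquad\text{solves}\qquad\partial_tu^\eps=\eps^{-p}\Delta_p(u^\eps)^q,
\end{equation}
and $\|u^\eps\|_{L^1(\GG)}=\|u\|_{\ell^1}$. All estimates of Section \ref{sec:graph} are invariant under this scaling, once $\mu$, $d$, $\nabla_{xy}$, $\EE_1$ are replaced by $\eps^N\mu$, $\eps d$, $\eps^{-1}\nabla_{xy}$ and $\EE_\eps=\eps^{N-p}\EE_1$.

Put $\|z\|=\max_i|z_i|^{1/i}$. Guivarc'h's estimate of the word metric (see \cite{Br}) gives
\begin{equation}\label{eq:dist}
\eps d(x,y)+\eps\asymp\|z^{-1}\cdot_\eps z'\|+\eps\qquad(z\in D_\eps C_x,\ z'\in D_\eps C_y).
\end{equation}
Hence, in any bounded region, balls of a fixed radius for $\eps d$ are comparable to balls of $\GG$ when $\eps$ is small.

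\subsection{Convergence of the energy}
By strict convexity, \eqref{eq:W} has a unique minimizer $\chi_\xi$ of mean zero on $V_0$. It is continuous and $1$-homogeneous in $\xi$. Put $h_\xi=\ell_\xi+\chi_\xi$. Since $h_\xi(\gamma x)-h_\xi(x)=\xi\cdot\pr\gamma$ and $\pr\Gamma$ spans $\nn_1$, the vector $\xi$ is a linear function of the edge differences of $h_\xi$. Thus $W$ is even, convex, $p$-homogeneous and comparable to $|\xi|^p$. By the envelope theorem and the Euler--Lagrange equation for $\chi_\xi$, it is $C^1$ and
$$A(\xi)\cdot\eta=\frac1{2\mu(V_0)}\sum_{x\in V_0}\sum_{y\sim x}(\nabla_{xy}h_\xi)^{p-1}\,\nabla_{xy}h\;\omega_{xy}$$
for any $h$ such that $h-\ell_\eta$ is $\Gamma$-invariant. Let $e(\xi,\eta)=(A(\xi)-A(\eta))\cdot(\xi-\eta)$. Taking $h=h_\xi-h_\eta$ and using the corresponding scalar inequalities on each edge, we see that $e(\xi,\eta)>0$ for $\xi\ne\eta$, and that
\begin{align}
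|A(\xi)-A(\eta)|^2&\le C(|\xi|+|\eta|)^{p-2}e(\xi,\eta)&&\text{if }p\ge2,\label{eq:pge2}\\
|\xi-\eta|^2&\le C(|\xi|+|\eta|)^{2-p}e(\xi,\eta)&&\text{if }p\le2.\label{eq:ple2}
\end{align}

Put $\EE(f)=\int_\GG W(\nabla f)$. The following $\Gamma$-convergence statement is proved by the usual corrector method; compare \cite{AC} for $\mathbb Z^n$ and \cite{DDMM} for the Heisenberg group.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}[(i)]
\item Let $f_\eps$, $\eps\to0$, be uniformly bounded step functions with bounded energies $\EE_\eps(f_\eps)$. Then $(f_\eps)$ is precompact in $L^1_\loc(\GG)$, and if $f_\eps\to f$, then $\EE(f)\le\liminf\EE_\eps(f_\eps)$. The last inequality also holds with both energies restricted to an open set.
\item For $g\in C_c^\infty(\GG)$ there are step functions $g_\eps$, supported in a fixed bounded set, such that $g_\eps\to g$ uniformly and $\EE_\eps(g_\eps)\to\EE(g)$.
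\end{enumerate}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\GG)$ and $s\in\Gamma$, Taylor's formula gives, uniformly in $\gamma\in\Gamma$,
\begin{equation}\label{eq:taylor}
\varphi(D_\eps(\gamma s))-\varphi(D_\eps\gamma)=\eps\,\nabla\varphi(D_\eps\gamma)\cdot\pr s+O(\eps^2).
\end{equation}

(ii) Put $g_\eps(x)=g(z)+\eps\chi_{\nabla g(z)}(x)$, where $z=D_\eps\pi(x)$. By \eqref{eq:taylor}, we have $\eps^{-1}\nabla_{xy}g_\eps=\nabla_{xy}h_{\nabla g(z)}+o(1)$ uniformly over all edges. So $\EE_\eps(g_\eps)$ is, up to $o(1)$, a Riemann sum for $\EE(g)$.

(i) For $x,y\in V$ let $T^\eps_{xy}$ equal $\eps^{-1}(f_\eps(\gamma y)-f_\eps(\gamma x))$ on $D_\eps(\gamma\Pi)$. Then
\begin{equation}\label{eq:Eeps}
\EE_\eps(f_\eps)=\frac1{2p\,\mu(V_0)}\sum_{x\in V_0}\sum_{y\sim x}\omega_{xy}\int_\GG|T^\eps_{xy}|^p.
\end{equation}
Summing along a path gives $\|T^\eps_{xy}\|_{L^p}\le Cd(x,y)$. Now fix the position of $z$ inside its translate of $D_\eps\Pi$, sum over $\gamma$, and then integrate over that position. Using \eqref{eq:dist}, we obtain
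$$\int|f_\eps(z\cdot_\eps h)-f_\eps(z)|^pdz\le C(\|h\|+\eps)^p.$$
Thus, for a smooth probability density $\rho$ supported in $\{\|h\|\le r\}$, the functions $\int f_\eps(y)\rho(z^{-1}\cdot_\eps y)\,dy$ are within $C(r+\eps)$ of $f_\eps$ in $L^p$. They are also bounded and locally equicontinuous. This proves precompactness.

Suppose $f_\eps\to f$. Along a subsequence realizing the lower limit, $T^\eps_{xy}\rightharpoonup T_{xy}$ in $L^p$ for all $x,y$. Clearly $T_{xy}+T_{yy'}=T_{xy'}$. Summation by parts in $\gamma$ and \eqref{eq:taylor} give $T_{y,sy}=\nabla f\cdot\pr s$ in the sense of distributions, for all $y\in V$ and $s\in\Gamma$. Hence $\nabla f\in L^p$, and for a.e.\ $z$ the function $y\mapsto T_{oy}(z)-\ell_{\nabla f(z)}(y)$ is $\Gamma$-invariant. It is therefore admissible in \eqref{eq:W}, and weak lower semicontinuity in \eqref{eq:Eeps} gives the inequality. This argument is local.
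\end{proof}

On $\GG$ we use the cylinders $Q_r=K_r(z_0)\times(t_0-r^p,t_0]$.

\begin{lemma}\label{lem:inherit}
Let $0\le U^\eps\le L$ be supersolutions of the equation in \eqref{eq:scale} on $[t_1,t_2]$, and let $U^\eps(t)\to U(t)$ in $L^1_\loc(\GG)$ for each $t$. Then
\begin{equation}\label{eq:log}
\int_{t_1}^{t_2}\!\int_{K_R}|\nabla\log(U^q+c)|^p\le C_R\bigl(\Lambda_c(L)+t_2-t_1\bigr).
\end{equation}
Moreover, there is $\theta\in(0,1)$, and for $0<a<b$ there is $\nu>0$, both independent of $U$ and $L$, such that for $Q_r\subset\GG\times[t_1,t_2]$,
\begin{equation}\label{eq:DG}
|Q_r\cap\{U\le b\}|<\nu|Q_r|\quad\Longrightarrow\quad U\ge a\ \text{ a.e.\ in }Q_{\theta r}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:log}, combine Lemma \ref{lem:log}, Lemma \ref{lem:gamma}(i) and Fatou's lemma. For \eqref{eq:DG}, use Lemma \ref{lem:DG}(ii) with $L=0$, together with \eqref{eq:dist} and convergence in measure.
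\end{proof}

The lemma also applies to $b^{-1}U(z,b^{-\delta}t)$ for any $b>0$, since this scaling preserves supersolutions.

\subsection{The limit semigroup}
\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:H} is a nonnegative function $u\in C((0,\infty);L^1(\GG))$ with $\partial_tu\in L^1_\loc$ that satisfies \eqref{eq:H} in the sense of distributions and has the following properties. For $0<t_1<t_2$, it is bounded on $\GG\times(t_1,t_2)$, $\nabla v\in L^p(\GG\times(t_1,t_2))$, and
\begin{equation}\label{eq:fluxH}
\int_{t_1}^{t_2}\!\int_{K_R}|\nabla v|^{p-1}=o(R)\qquad\text{as }R\to\infty.
\end{equation}
\end{definition}

By mollification, the equation at a.e.\ time may be tested with bounded, compactly supported functions whose horizontal gradient is in $L^p$. Let $\zeta_R$ be a cutoff function with $\zeta_R=1$ in $K_R$, $\zeta_R=0$ outside $K_{2R}$ and $|\nabla\zeta_R|\le C/R$. Test the difference of the equations for two solutions with $\zeta_R\min\{(v-\bar v)_+/c,1\}$, and let first $c\to0$ and then $R\to\infty$. By \eqref{eq:fluxH} we find that
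\begin{equation}\label{eq:contrH}
t\mapsto\|(u-\bar u)_+(t)\|_{L^1}\quad\text{is nonincreasing.}
\end{equation}
Testing with $\zeta_R$ shows that mass is conserved.

\begin{proposition}\label{prop:semigroup}
For every nonnegative $f\in L^1(\GG)$ there is a unique solution $u(t)=S_tf$ of \eqref{eq:H} with $u(t)\to f$ in $L^1$ as $t\to0$. If $u^\eps\ge0$ are rescaled exhaustion solutions with $u^\eps(0)\to f$ in $L^1$, then $u^\eps\to u$ in $C([0,T];L^1(\GG))$ for all $T$.

Furthermore, if $\delta\ne0$, then $u$ satisfies \eqref{eq:BC} and $\|\partial_tu(t)\|_{L^1}\le2\|f\|_{L^1}/(|\delta|t)$. If $\delta=0$ and $f\ne0$, then $u$ is locally bounded away from zero.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{eq:contrH}. So it suffices to show that $(u^\eps)$ is precompact and that every limit $u$ is a solution with the stated properties. We may assume $f\ne0$.

\textbf{Step 1.} Suppose first that $u^\eps(0)=(g_\eps)_+^{1/q}$, with $g_\eps$ as in Lemma \ref{lem:gamma}(ii). Then $u^\eps$ is bounded by comparison, and it is tight on $[0,T]$ by \eqref{eq:tail}. By Lemma \ref{lem:energy}, $\EE_\eps(v^\eps(t))$ is bounded and $(u^\eps)^{(q+1)/2}$ is equicontinuous in time with values in $L^2$. Lemma \ref{lem:gamma}(i) and the Arzel\`a--Ascoli theorem give precompactness in $C([0,T];L^1)$. The functions $g_+^{1/q}$ are dense among the nonnegative functions in $L^1$, so \eqref{eq:contr} extends this to general $f$.

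A limit $u$ has constant mass and inherits \eqref{eq:smooth}, \eqref{eq:energy} and \eqref{eq:BC}. The second bound in \eqref{eq:smooth} and H\"older's inequality bound the left side of \eqref{eq:fluxH} by $CR^{N(1-m)/p}=CR^{1-\kappa}$.

\textbf{Step 2.} We show that $\partial_tu\in L^1_\loc$. Since $\partial_tu^{(q+1)/2}$ is in $L^2$ away from $t=0$, for a.e.\ $z$ the function $u(z,\cdot)$ is continuous, and locally absolutely continuous where it is positive. If $\delta\ne0$, then $t^{1/\delta}u(z,t)$ is monotone by \eqref{eq:BC}, and hence locally absolutely continuous. The function $\partial_tu+u/(\delta t)$ has one sign and integral $\|f\|_{L^1}/(\delta t)$, which gives the $L^1$ bound.

Now let $\delta=0$, so that $\Lambda_c(L)\le C\log(1/c)$ for small $c$. The functions $\log(1+v/c)/\log(1/c)$ converge boundedly to $\one_{\{u>0\}}$ as $c\to0$. By \eqref{eq:log}, their gradients tend to zero in $L^p_\loc$. So $\one_{\{u>0\}}$ is constant in space for a.e.\ $t$, and therefore $u>0$ a.e. Applying \eqref{eq:DG} to $u/b$ with small $b$, we see that $u$ is locally bounded away from zero. Hence $\partial_tu\in L^2_\loc$.

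\textbf{Step 3.} Insert $g_\eps$ in \eqref{eq:EVI}, let $\eps\to0$ using Lemma \ref{lem:gamma}, and differentiate in $t_2$. Note that $v\,\partial_tu$ is integrable, being a multiple of $u^{(q+1)/2}\partial_tu^{(q+1)/2}$. Using a countable dense family of functions $g$, we get for a.e.\ $t$
$$\EE(v)\le\EE(g)+\int\partial_tu\,(g-v)\qquad\text{for all }g\in C_c^\infty(\GG).$$
By mollification we may take $g=\zeta_Rv+s\varphi$, with $\varphi\in C_c^\infty(\GG)$ and $s\in\mathbb R$.

We claim that $\nabla(\zeta_Rv)\to\nabla v$ in $L^p$. If $qp\ge1$, this holds because $v\in L^p$. If $qp<1$, then $R^{-1}\|v\|_{L^p(K_{2R})}\le CR^{N(1-qp)/p-1}$, which tends to zero by \eqref{eq:range}. Hence $\EE(v)\le\EE(v+s\varphi)+s\int\varphi\,\partial_tu$ for all $s$. Differentiation at $s=0$ gives \eqref{eq:H}.
\end{proof}

Every solution satisfies $u(\tau+t)=S_tu(\tau)$ for $\tau>0$. Hence Lemma \ref{lem:inherit} applies to it, and so does \eqref{eq:BC}, by letting $\tau\to0$. The class of solutions is invariant under the scalings
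\begin{equation}\label{eq:sym}
u\mapsto\lambda^Nu(D_\lambda z,\lambda^{1/\beta}t),\qquad u\mapsto\lambda u(z,\lambda^\delta t).
\end{equation}

\section{Uniqueness of the Barenblatt Solution}\label{sec:unique}

\subsection{Positivity}
We use the weak Harnack inequality, due to Trudinger \cite{Tr} in $\mathbb R^n$. Its proof by Moser iteration carries over to Carnot groups; see \cite{CDG}. It states that if $w\ge0$ is bounded, $\nabla w\in L^p$ and $-\dv A(\nabla w)\ge-C_1w^{p-1}-C_2$ in $K_{4r}(z)$, $r\le1$, then
\begin{equation}\label{eq:harnack}
\Bigl(\frac1{|K_r|}\int_{K_r(z)}w^s\Bigr)^{1/s}\le C\Bigl(\operatorname*{ess\,inf}_{K_r(z)}w+(C_2r^p)^{\frac1{p-1}}\Bigr),
\end{equation}
where $s,C>0$ depend only on $\GG$, $A$ and $C_1$.

For a solution $u$, let $\OO(u)$ be the open set of points of $\GG\times(0,\infty)$ near which $u$ is essentially bounded away from zero.

\begin{lemma}\label{lem:pos}
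Let $u\ne0$ be a solution of \eqref{eq:H}.
\begin{enumerate}[(i)]
\item If $\delta\le0$, then $\OO(u)=\GG\times(0,\infty)$.
\item If $\delta>0$, then $u=0$ a.e.\ outside $\OO(u)$, and for every $z$ the set $\{t:(z,t)\in\OO(u)\}$ is a nonempty half-line.
\item If $\delta\neq0$, then for a.e.\ $t$ the function $u(\cdot,t)$ has an approximate limit at every point. For $\delta>0$ it equals the essential upper limit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $\delta=0$ is contained in Proposition \ref{prop:semigroup}. If $\delta<0$, then \eqref{eq:BC} and $1/q>p-1$ give $-\dv A(\nabla v)\ge-u/(|\delta|t)\ge-C_1v^{p-1}$. By \eqref{eq:harnack}, $v(\cdot,t)$ is locally bounded away from zero for a.e.\ $t$. Since $t^{1/\delta}u$ is nonincreasing in $t$, the claim follows.

(ii) By \eqref{eq:DG}, every Lebesgue point (for parabolic cylinders) at which $u>0$ belongs to $\OO(u)$. The function $U(z,\sigma)=e^{\sigma/\delta}u(z,e^\sigma)$ is nondecreasing in $\sigma$, so the sections of $\OO(u)$ are half-lines or empty. Let $U_\infty\in[0,\infty]$ be the limit of $U$ as $\sigma\to\infty$.

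The same change of variables turns a nonnegative solution of \eqref{eq:scale} into a solution of $\partial_\sigma U=\eps^{-p}\Delta_pU^q+U/\delta$, which is a supersolution. So Lemma \ref{lem:inherit} applies to $U$. As $\delta>0$, we have $\Lambda_c(\infty)<\infty$. Dividing \eqref{eq:log} by the length of the time interval and letting that length tend to infinity, we get
$$\int_{K_R}\bigl|\nabla\log(\min\{U_\infty^q,1\}+c)\bigr|^p\le C_R\qquad\text{for all }c>0.$$
Since $U_\infty\not\equiv0$, the Poincar\'e inequality shows that $U_\infty>0$ a.e.

Let $\nu$ be the constant in \eqref{eq:DG} for the levels $1/2$ and $1$. We can choose $b>0$ and $\sigma_0$ such that $|K_1(z)\cap\{U(\sigma)\le b\}|<\nu|K_1|$ for all $\sigma\ge\sigma_0$. Then \eqref{eq:DG}, applied to $b^{-1}U(\cdot,b^{-\delta}\sigma)$, gives $U\ge b/2$ near $z$ for large $\sigma$.

(iii) For $\delta>0$ we have $\dv A(\nabla v)\ge-C_2$ by \eqref{eq:BC}. Put $L_r=\operatorname{ess\,sup}_{K_r(z)}v(\cdot,t)$ and apply \eqref{eq:harnack} to $L_{4r}-v$. The right side is $C(L_{4r}-L_r)+o(1)$, which tends to zero with $r$. For $\delta<0$, argue in the same way with $v-\operatorname{ess\,inf}_{K_{4r}(z)}v$.
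\end{proof}

\subsection{Two comparison lemmas}

\begin{lemma}\label{lem:diss}
Let $u,\bar u$ be solutions. Put $\rho=v/\bar v$ on $\{\bar v>0\}$, and $n_\lambda(t)=\|(u-\lambda^{1/q}\bar u)_+(t)\|_{L^1}$. Then, for $0<t_1<t_2$ and $0<\lambda_1<\lambda_2$,
$$\int_{t_1}^{t_2}\!\!\int_{\{\lambda_1<\rho<\lambda_2\}}\frac{e(\nabla v,\rho\nabla\bar v)}{\bar v}\le\int_{\lambda_1}^{\lambda_2}\Bigl(n_\lambda(t_1)-n_\lambda(t_2)+C|\lambda^{p-1}-\lambda^{1/q}|\Bigr)d\lambda ,$$
where $C$ depends on $t_1,t_2$ and the mass of $\bar u$. The last term vanishes if $\delta=0$.
\end{lemma}

\begin{proof}
We have $\partial_tu-\lambda^{p-1}\partial_t\bar u=\dv(A(\nabla v)-A(\lambda\nabla\bar v))$. Test this with $\zeta_R\min\{(v-\lambda\bar v)_+/c,1\}$, and integrate in $t$ and $\lambda$. At a point where $\lambda_1<\rho<\lambda_2$,
$$\frac1c\int_{\lambda_1}^{\lambda_2}\one_{\{0<v-\lambda\bar v<c\}}\,e(\nabla v,\lambda\nabla\bar v)\,d\lambda\to\frac{e(\nabla v,\rho\nabla\bar v)}{\bar v}\qquad(c\to0),$$
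and we apply Fatou's lemma to this term. The time term converges, by dominated convergence, to the integral against $\zeta_R$ of
$$\partial_t(u-\lambda^{1/q}\bar u)_++(\lambda^{1/q}-\lambda^{p-1})\one_{\{v>\lambda\bar v\}}\partial_t\bar u.$$
Now let $R\to\infty$, using \eqref{eq:fluxH} and, if $\delta\ne0$, the $L^1$ bound for $\partial_t\bar u$.
\end{proof}

\begin{lemma}\label{lem:retain}
Let $p\ge2$ and $\delta\ne0$, and let $u\ge\bar u$ be solutions. Put $\Sigma_t=\{z:u(z,t)>\bar u(z,t)\}$. Then, for a.e.\ $t'$ and all $t<t'$, we have $\Sigma_t\subset\Sigma_{t'}$ up to a null set.
\end{lemma}

\begin{proof}
Put $w=v-\bar v\ge0$ and $\Sigma=\{w>0\}$. In $\OO(\bar u)$ we can write $u-\bar u=kw$, where $k$ is a smooth positive function of $(v,\bar v)$. For $\varphi\in C_c^\infty(\OO(\bar u))$ put $\psi=k^{-1/2}\varphi$. Then $\nabla\psi\in L^p$, and $\partial_tk\in L^1$ on the support of $\varphi$.

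Test the difference of the two equations with $c\psi^2(w+c)^{-2}$. With $J=A(\nabla v)-A(\nabla\bar v)$, which vanishes a.e.\ outside $\Sigma$, we obtain
\begin{align*}
\iint\varphi^2\,\partial_t\frac w{w+c}+\iint\psi^2\,\partial_tk\,\frac{cw}{(w+c)^2}
&=\iint\frac{2c\psi^2e(\nabla v,\nabla\bar v)}{(w+c)^3}-\iint\frac{2c\psi\,J\cdot\nabla\psi}{(w+c)^2}\\
&\ge-C\iint_\Sigma\frac c{w+c}\,(|\nabla v|+|\nabla\bar v|)^{p-2}|\nabla\psi|^2 .
\end{align*}
Here we used \eqref{eq:pge2} and Young's inequality. As $c\to0$, the last integral and the second integral on the left tend to zero by dominated convergence. Hence $-\iint\one_\Sigma\,\partial_t(\varphi^2)\ge0$ for all $\varphi$, that is, $\partial_t\one_\Sigma\ge0$ in $\OO(\bar u)$.

For a.e.\ $z$, the functions $u(z,\cdot)$ and $\bar u(z,\cdot)$ are continuous. Thus the assertion follows from Lemma \ref{lem:pos}(i) if $\delta<0$; the case $\bar u=0$ is covered by the same lemma applied to $u$.

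Let $\delta>0$. For a.e.\ $z$, the function $\bar u(z,\cdot)$ vanishes up to some time $\tau\in[0,\infty]$, and $\{z\}\times(\tau,\infty)\subset\OO(\bar u)$. It remains to consider $z\in\Sigma_t$ with $t\le\tau$. Then $u(z,\cdot)>0$ on $[t,\infty)$ by \eqref{eq:BC}. So $z\in\Sigma_s$ for $t\le s\le\tau$, and by continuity also for $s$ slightly larger than $\tau$. From then on the monotonicity in $\OO(\bar u)$ applies.
\end{proof}

\subsection{Classification of recurrent solutions}
For nonnegative $f\in L^1(\GG)$ and $s\ge0$ put
$$R_sf(z)=e^{\alpha s}\,(S_{e^s-1}f)(D_{e^{\beta s}}z).$$
By \eqref{eq:sym} and \eqref{eq:contrH}, $R_s$ is a continuous semigroup of $L^1$-contractions that preserve order and mass. Its common fixed points are exactly the profiles of self-similar solutions. We call $\Omega\subset L^1(\GG)$ an \emph{invariant set of mass $M$} if it is nonempty and compact, consists of nonnegative functions of mass $M$, and satisfies $R_s\Omega=\Omega$ for all $s\geq0$.

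\begin{lemma}\label{lem:omega}
Let $u\ge0$ be an exhaustion solution of mass $M$, and let $u^\eps$ be given by \eqref{eq:scale}. Then $u^\eps(1)$ is precompact in $L^1(\GG)$ as $\eps\to0$, and its limit points form an invariant set of mass $M$.
\end{lemma}

\begin{proof}
Precompactness follows from \eqref{eq:smooth}, \eqref{eq:tail}, \eqref{eq:energy} and Lemma \ref{lem:gamma}(i). For $\eps'=e^{-\beta s}\eps$ we have $u^{\eps'}(z,1)=e^{\alpha s}u^\eps(D_{e^{\beta s}}z,e^s)$. So, by Proposition \ref{prop:semigroup}, $u^{\eps_j}(1)\to f$ implies $u^{\eps_j'}(1)\to R_sf$. This shows that $R_s$ maps the set of limit points into itself. Given a convergent sequence $u^{\eps_j'}(1)$, we can extract a convergent subsequence of $u^{\eps_j}(1)$, so the map is onto.
\end{proof}

\begin{proposition}\label{prop:class}
The semigroup $R_s$ has a fixed point $F$ of mass $1$. If $F_M$ is defined from it by \eqref{eq:BM}, then $\{F_M\}$ is the only invariant set of mass $M>0$.
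\end{proposition}

\begin{proof}
Let $\Omega$ be an invariant set of mass $M>0$; such sets exist by Lemma \ref{lem:omega}.

\textbf{Step 1.} \emph{The lattice.} A surjective contraction of a compact metric space is an isometry, and the isometry group of such a space is compact. Hence $R_s$ extends to a flow of isometries of $\Omega$, and $R_{\pm s_j}\to\mathrm{id}$ on $\Omega$ for some sequence $s_j\to\infty$.

Let $\mathcal R$ be the set of nonnegative $f\in L^1$ with $R_{s_j}f\to f$. It contains $\Omega$ and all fixed points, and $R_s\mathcal R\subset\mathcal R$. For $f,g\in\mathcal R$, the function $s\mapsto\|R_sf-R_sg\|_{L^1}$ is nonincreasing and returns to its initial value, so it is constant. Now $R_s(f\wedge g)\le R_sf\wedge R_sg$, and both sides have the same integral, because $2\int f\wedge g=\int f+\int g-\|f-g\|_{L^1}$. The same argument applies to $f\vee g$. Thus
\begin{equation}\label{eq:lattice}
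R_s(f\wedge g)=R_sf\wedge R_sg,\qquad R_s(f\vee g)=R_sf\vee R_sg .
\end{equation}
In particular, $\mathcal R$ is closed under $\wedge$ and $\vee$.

\textbf{Step 2.} \emph{A fixed point.} By the Krylov--Bogolyubov theorem, the flow on $\Omega$ has an invariant probability measure $\mathbb P$. Put $P(z,h)=\mathbb P\{f:f(z)>h\}$ for $h>0$, so that $\iint P\,dz\,dh=M$. Choose $\tau\in(0,1)$ with $|\{P=\tau\}|=0$ and $|\{P>\tau\}|>0$. Let $g\ne0$ be the integrable function whose subgraph is $\{P>\tau\}$.

Let $f_1,f_2,\dots$ be independent with law $\mathbb P$, and let $g_n(z)$ be the $\lceil\tau n\rceil$-th largest of $f_1(z),\dots,f_n(z)$. By the law of large numbers, the probability that $(z,h)$ lies in exactly one of the subgraphs of $g_n$ and $g$ tends to zero whenever $P(z,h)\neq\tau$. By Markov's inequality, this probability is at most $2P(z,h)/\tau$. Hence $\mathbb E\|g_n-g\|_{L^1}\to0$.

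The function $g_n$ is obtained from $f_1,\dots,f_n$ by the operations $\wedge$ and $\vee$. So \eqref{eq:lattice} and the invariance of $\mathbb P$ show that $R_sg_n$ has the same law as $g_n$. Letting $n\to\infty$, we get $R_sg=g$. The second scaling in \eqref{eq:sym} now gives a fixed point $F$ of mass $1$, and with it the whole family $F_{M'}$, $M'>0$. This family is continuous in $L^1$, and
\begin{equation}\label{eq:family}
F_{M'}(z)=M'\,\BB_1(z,(M')^\delta).
\end{equation}
From here on, $F$ is fixed and $\Omega$ is an arbitrary invariant set of mass $M$.

By self-similarity, $\OO(\BB_1)=\{(z,t):D_{t^{-\beta}}z\in O\}$ for an open set $O\subset\GG$. By Lemma \ref{lem:pos}, we have $F=0$ a.e.\ outside $O$, $0\in O$, and $D_\lambda O\subset O$ for $\lambda\le1$. In particular, $O$ is connected.

\textbf{Step 3.} \emph{Identification.} Let $f\in\Omega$, and let $u(z,t)=t^{-\alpha}(R_{\log t}f)(D_{t^{-\beta}}z)$, $t>0$, be the corresponding solution. By Step 1, for every $M'>0$ the quantity $\|(u-\BB_{M'})_+(t)\|_{L^1}$ does not depend on $t$, and $u\wedge\BB_{M'}$ and $u\vee\BB_{M'}$ are solutions. It suffices to prove that $u(t)=\BB_M(t)$ for one $t$. Replacing $f$ by another point of its orbit, we may therefore assume that countably many statements valid for a.e.\ $t$ hold at $t=1$.

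\emph{Case 1: $\delta=0$.} Here $\BB_{M'}=M'\BB_1$. So, in Lemma \ref{lem:diss} with $\bar u=\BB_1$, every $n_\lambda$ is constant. Hence $\nabla v=\rho\nabla\bar v$ a.e., that is, $\nabla\rho=0$. By Lemma \ref{lem:pos}(i), $\rho$ is locally a Sobolev function, so it is constant in space. Comparing masses, we get $u=\BB_M$.

\emph{Case 2: $\delta\ne0$ and $p\le2$.} Apply Lemma \ref{lem:diss} with $\bar u=\BB_{M'}$, $\lambda_1=1$ and $\lambda_2=1+\eta$. Since $n_1$ is constant and $|n_\lambda-n_1|\le C|\lambda-1|$, the right side is $O(\eta^2)$. Put $\rho_\eta=\min\{(\rho-1)_+/\eta,1\}$, and note that $\bar v\nabla\rho=\nabla v-\rho\nabla\bar v$. On a compact set $Z\subset\OO(\bar u)$, inequality \eqref{eq:ple2} and the Cauchy--Schwarz inequality give
$$\iint_Z|\nabla\rho_\eta|\le C\Bigl(\iint_{Z\cap\{1<\rho<1+\eta\}}(|\nabla v|+|\nabla\bar v|)^{2-p}\Bigr)^{1/2}\to0\qquad(\eta\to0).$$
Hence $\nabla\one_{\{u>\bar u\}}=0$ in $\OO(\bar u)$. Since $O$ is connected, for each rational $M'$ either $f>F_{M'}$ a.e.\ on $\{F_{M'}>0\}$, or $f\le F_{M'}$ a.e.\ on this set. For $M'>M$ the first alternative is impossible, as $f$ has mass $M$. Thus, for a.e.\ $z$,
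$$f(z)\le\inf\{F_{M'}(z):M'>M\text{ rational},\ F_{M'}(z)>0\}.$$
By \eqref{eq:family}, \eqref{eq:BC} and Lemma \ref{lem:pos}, for a.e.\ $z$ the function $M'\mapsto F_{M'}(z)$ is continuous, nondecreasing and eventually positive. So the infimum equals $F_M(z)$. Hence $f\le F_M$, and equality holds because the masses agree.

\emph{Case 3: $\delta\ne0$ and $p>2$.} By Lemma \ref{lem:pos}(iii), $f$ and $F$ have approximate limits $f(0)$ and $F(0)$ at the origin. Also $F(0)>0$, because $0\in O$.

Let $M'$ be rational, and suppose that $\Sigma=\{f>F_{M'}\}$ has positive measure in some ball $K_R$. Put $f^{(j)}=R_{-s_j}f$, so that $f^{(j)}\to f$. Lemma \ref{lem:retain}, applied to $u\vee\BB_{M'}\ge\BB_{M'}$ at the times $t=e^{-s_j}$ and $t'=1$, gives
$$D_{e^{-\beta s_j}}\{f^{(j)}>F_{M'}\}\subset\Sigma .$$
Since $\liminf_j|\{f^{(j)}>F_{M'}\}\cap K_R|\ge|\Sigma\cap K_R|>0$, the set $\Sigma$ has positive upper density at the origin. Hence $f(0)\ge F_{M'}(0)$.

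Thus $f(0)<F_{M'}(0)$ implies $f\le F_{M'}$. The same argument for the pair $\BB_{M'}\ge u\wedge\BB_{M'}$ shows that $f(0)>F_{M'}(0)$ implies $f\ge F_{M'}$. Now $F_{M'}(0)=(M')^{p\beta}F(0)$. Define $M_*\geq0$ by $f(0)=M_*^{p\beta}F(0)$, and let $M'$ tend to $M_*$ from above and, if $M_*>0$, from below. We get $f=F_{M_*}$, where $F_0=0$. Comparing masses, $M_*=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Existence and uniqueness follow from Proposition \ref{prop:class}, since a fixed point is an invariant set. Boundedness is part of Definition \ref{def:sol}.

If $\Gamma$ is abelian, then $\GG=\mathbb R^N$. The function \eqref{eq:explicit} is continuous, it is integrable by \eqref{eq:range}, and it satisfies $A(\nabla F^q)=-\beta zF$. The associated self-similar function has flux $-\beta zu/t$, and so it solves \eqref{eq:H}. The conditions of Definition \ref{def:sol} are read off from the formula. By uniqueness, \eqref{eq:explicit} holds.

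It remains to prove continuity for $p\ge2$. If $\delta\le0$, then $\BB_1$ lies locally between two positive constants. So it solves an equation $\partial_tu=\dv\mathcal A(z,t,\nabla u)$ with $\mathcal A\cdot\xi\ge c|\xi|^p$ and $|\mathcal A|\le C|\xi|^{p-1}$. For $p\ge2$, weak solutions of such equations on Carnot groups are locally H\"older continuous \cite{ACCN}.

Let $\delta>0$, and let $L$ be the essential upper limit of $F$ at a point $z_0$. We must show that the essential lower limit is also $L$, so we may assume $L>0$. Consider $u_r(z,t)=\BB_1(z_0\cdot_0D_rz,\,1+r^pt)$ on $K_2\times[-1,0]$, with essential supremum $L_r$. As $r\to0$, we have $L_r\to L$ by self-similarity, and $u_r(0)\to L$ in measure by Lemma \ref{lem:pos}(iii). Put
$$\Theta_c(u)=\int_u^{L_r}(L_r^q-s^q+c)^{1-p}ds .$$
Testing with $\zeta_1^p(L_r^q-u_r^q+c)^{1-p}$ and using Young's inequality gives $\frac d{dt}\int\zeta_1^p\Theta_c(u_r)\ge-C$, with $C$ independent of $c$ and $r$. Therefore
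$$\limsup_{r\to0}\ \sup_{-1\le t\le0}\int_{K_1}\Theta_c(u_r(t))\le C\qquad\text{for every }c>0.$$
Since $p\ge2$, for each $\eta\in(0,L/2)$ we have $\Theta_c(L-\eta)\to\infty$ as $c\to0$, uniformly for small $r$. Hence $|(K_1\times(-1,0])\cap\{u_r\le L-\eta\}|\to0$ as $r\to0$. By \eqref{eq:DG}, $\BB_1\ge L-2\eta$ in some cylinder with vertex $(z_0,1)$. By self-similarity, the essential lower limit of $F$ at $z_0$ is at least $L-2\eta$.
\end{proof}

\section{Asymptotic Behavior}\label{sec:asym}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We regard $u(t)$ as a step function at scale $1$, and put $F_M=\BB_M(\cdot,1)$ for all real $M$.

\textbf{Step 1.} We show that
\begin{equation}\label{eq:L1}
\|u(t)-\BB_M(t)\|_{L^1(\GG)}\to0 .
\end{equation}
For $t=\eps^{-1/\beta}$ this norm equals $\|u^\eps(1)-F_M\|_{L^1}$. So, for $u_0\ge0$, the claim follows from Lemma \ref{lem:omega} and Proposition \ref{prop:class}.

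In general, by \eqref{eq:contr} the masses $M_\pm(t)$ of $u_\pm(t)$ decrease to limits $M_\pm$, and $M_+-M_-=M$. Fix $T$, and let $w^\pm$ be the exhaustion solutions starting from $u_\pm(T)$ at time $T$. By comparison, $u_\pm(t)\le w^\pm(t)$ for $t\ge T$, and so $\|w^\pm(t)-u_\pm(t)\|_{\ell^1}\le M_\pm(T)-M_\pm$. Apply the nonnegative case to $w^\pm$, noting that $\|\BB_{M'}(t-T)-\BB_{M'}(t)\|_{L^1}\to0$, and then let $T\to\infty$. This gives
$$\|u_\pm(t)-\BB_{M_\pm}(t)\|_{L^1}\to0 .$$
Since $u_+\wedge u_-=0$, we get $F_{M_+}\wedge F_{M_-}=0$. But $F$ is bounded away from zero near the origin, so one of $M_+$, $M_-$ vanishes. This proves \eqref{eq:L1}.

Interpolating with \eqref{eq:smooth} and applying Jensen's inequality on each cell, we obtain \eqref{eq:lr}.

\textbf{Step 2.} By \eqref{eq:L1}, $u^\eps\to\BB_M$ in $L^1(\GG\times[\frac12,1])$, and $|u^\eps|\le C$ there. Let $\|F_M\|_{L^\infty}<a<b$, and choose $r>0$ so small that $\sup_{1-r^p\le t\le1}\|\BB_M(t)\|_{L^\infty}<a$. The measure of $\{|u^\eps|>a\}$ in $\GG\times[1-r^p,1]$ then tends to zero. Lemma \ref{lem:DG}(i), applied to $\pm u^\eps$ at every vertex, gives $|u^\eps(1)|\le b$ for small $\eps$. On the other hand, $\liminf\|u^\eps(1)\|_{L^\infty}\ge\|F_M\|_{L^\infty}$ by $L^1$-convergence. This proves \eqref{eq:sup}.

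\textbf{Step 3.} Let $F$ be continuous. By symmetry and \eqref{eq:sup}, we may assume $M>0$. Given $b>0$, the set $\{|u^\eps|>b/2\}$ has arbitrarily small measure in $(\GG\setminus K_R)\times[\frac12,1]$ when $R$ is large and $\eps$ is small. By Lemma \ref{lem:DG}(i) and \eqref{eq:dist}, we get $|u^\eps(1)|\le b$ outside a fixed ball for small $\eps$. Consequently $F_M\le b$ there as well.

So it remains to show that $u^{\eps_j}(x_j,1)\to F_M(z_0)$ whenever $\eps_j\to0$ and $D_{\eps_j}\pi(x_j)\to z_0$. Given $\eta>0$, choose a cylinder with vertex $(z_0,1)$ in which $|\BB_M-F_M(z_0)|<\eta$. In this cylinder, the measure of $\{|u^{\eps_j}-F_M(z_0)|>2\eta\}$ tends to zero. By Lemma \ref{lem:DG}(i), $u^{\eps_j}(x_j,1)\le F_M(z_0)+3\eta$ for large $j$. If $F_M(z_0)>3\eta$, then Lemma \ref{lem:DG}(ii) gives $u^{\eps_j}(x_j,1)\ge F_M(z_0)-3\eta$. If $F_M(z_0)=0$, the same lower bound follows from Lemma \ref{lem:DG}(i) applied to $-u^{\eps_j}$. Since $\eta$ can be taken arbitrarily small, \eqref{eq:llt} follows.
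\end{proof}

\begin{thebibliography}{CHSSY26}
\bibitem[ABCL26]{ABCL} L. Addario-Berry, G. Barill, H. Cairns and J. Lin, Symmetric cooperative motion in higher dimensions, arXiv:2606.13459.
\bibitem[ABC10]{ABC} M. Agueh, A. Blanchet and J. A. Carrillo, Large time asymptotics of the doubly nonlinear equation in the non-displacement convexity regime, \emph{J. Evol. Equ.} 10 (2010).
\bibitem[Ale02]{Al} G. K. Alexopoulos, Random walks on discrete groups of polynomial volume growth, \emph{Ann. Probab.} 30 (2002).
\bibitem[AC04]{AC} R. Alicandro and M. Cicalese, A general integral representation result for continuum limits of discrete energies with superlinear growth, \emph{SIAM J. Math. Anal.} 36 (2004).
\bibitem[AT20]{AT} D. Andreucci and A. F. Tedeev, Asymptotic estimates for the $p$-Laplacian on infinite graphs with decaying initial data, \emph{Potential Anal.} 53 (2020).
\bibitem[ACCN14]{ACCN} B. Avelin, L. Capogna, G. Citti and K. Nystr\"om, Harnack estimates for degenerate parabolic equations modeled on the subelliptic $p$-Laplacian, \emph{Adv. Math.} 257 (2014).
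\bibitem[BC81]{BC} Ph. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981.
\bibitem[BHSW26]{BHSW} D. Bianchi, B. Hua, A. G. Setti and R. K. Wojciechowski, The generalized porous medium equation on graphs: well-posedness, extinction, and mass conservation, arXiv:2607.23091.
\bibitem[Bre14]{Br} E. Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, \emph{Groups Geom. Dyn.} 8 (2014).
\bibitem[CDG93]{CDG} L. Capogna, D. Danielli and N. Garofalo, An embedding theorem and the Harnack inequality for nonlinear subelliptic equations, \emph{Comm. Partial Differential Equations} 18 (1993).
\bibitem[CL26]{CL} R. Chen and B. Li, Large-time asymptotics for heat and fractional heat equations on the lattice and general finite subgraphs, arXiv:2602.16339.
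\bibitem[CHSSY26]{CHSSY} S. Ciani, E. Henriques, M. Savchenko, I. I. Skrypnik and Y. Yevgenieva, Regularity for doubly nonlinear equations in the mixed regime, arXiv:2602.09906.
\bibitem[CSC93]{CSC} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoamericana} 9 (1993).
\bibitem[Cri26]{Crit} Critical regularity for doubly nonlinear equations, preprint, arXiv:2612.12355.
\bibitem[DS73]{DS} C. M. Dafermos and M. Slemrod, Asymptotic behavior of nonlinear contraction semigroups, \emph{J. Funct. Anal.} 13 (1973).
\bibitem[DD03]{DD} M. Del Pino and J. Dolbeault, Asymptotic behavior of nonlinear diffusions, \emph{Math. Res. Lett.} 10 (2003).
\bibitem[DiB93]{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem[DDMM19]{DDMM} N. Dirr, F. Dragoni, P. Mannucci and C. Marchi, $\Gamma$-convergence and homogenisation for a class of degenerate functionals, arXiv:1906.11692.
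\bibitem[FVV21]{FVV} F. Feo, J. L. V\'azquez and B. Volzone, Anisotropic $p$-Laplacian evolution of fast diffusion type, arXiv:2105.03981.
\bibitem[FK80]{FK} A. Friedman and S. Kamin, The asymptotic behavior of gas in an $n$-dimensional porous medium, \emph{Trans. Amer. Math. Soc.} 262 (1980).
\bibitem[Gro81]{Gr} M. Gromov, Groups of polynomial growth and expanding maps, \emph{Publ. Math. IH\'ES} 53 (1981).
\bibitem[HS97]{HS} I. Holopainen and P. M. Soardi, A strong Liouville theorem for $p$-harmonic functions on graphs, \emph{Ann. Acad. Sci. Fenn. Math.} 22 (1997).
\bibitem[HM15]{HM} B. Hua and D. Mugnolo, Time regularity and long-time behavior of parabolic $p$-Laplace equations on infinite graphs, \emph{J. Differential Equations} 259 (2015).
\bibitem[Ish03]{Is} S. Ishiwata, A central limit theorem on a covering graph with a transformation group of polynomial growth, \emph{J. Math. Soc. Japan} 55 (2003).
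\bibitem[KV88]{KV} S. Kamin and J. L. V\'azquez, Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation, \emph{Rev. Mat. Iberoamericana} 4 (1988).
\bibitem[KS00]{KS} M. Kotani and T. Sunada, Albanese maps and off diagonal long time asymptotics for the heat kernel, \emph{Comm. Math. Phys.} 209 (2000).
\bibitem[OR82]{OR} S. Osher and J. Ralston, $L^1$ stability of travelling waves with applications to convective porous media flow, \emph{Comm. Pure Appl. Math.} 35 (1982).
\bibitem[Pan83]{Pa} P. Pansu, Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es, \emph{Ergodic Theory Dynam. Systems} 3 (1983).
\bibitem[SZ26]{SZ} P. S\"urig and X. Zhao, Leibenson's equation on graphs, arXiv:2608.15168.
\bibitem[Tru67]{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, \emph{Comm. Pure Appl. Math.} 20 (1967).
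\end{thebibliography}

\end{document}
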